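\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\oa}{\bar{\mathcal A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cm}{C^{\infty}(M)}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\alt}{\operatorname{Alt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\bf A short proof of the local structure theorem\\ for Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Xu on the structure of a
Lie bialgebroid near a regular point. It rests on three commutation rules
between contractions, Lie derivatives and the adjoint action. We then derive
their classification of transitive Lie bialgebroids, with one sign corrected.
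\end{abstract}

\section{Introduction}

A Lie bialgebroid, in the sense of Mackenzie and Xu \cite{MX}, is a pair of
Lie algebroids $(\cala,\cala^*)$ in duality such that the differential $d_*$
of $\cala^*$ is a derivation of the Schouten bracket on
$\Gamma(\wedge^\bullet\cala)$. In \cite{LX}, Liu and Xu determined the
form of $d_*$ when $\cala$ is the local model of a Lie algebroid at a regular
point:
\begin{equation}\label{standard}
\cala=D\oplus(M\times\g).
\end{equation}
In this model $D\subseteq TM$ is an involutive subbundle, and the vector space
$\g$ carries a smooth family of Lie brackets, indexed by $x\in M$ and constant
on each leaf of $D$. The anchor is the projection to $D$, and
\begin{equation}\label{bracket}
[X+a,\,Y+b]=[X,Y]+\bigl(X(b)-Y(a)+[a,b]\bigr)
\end{equation}
for $X,Y\in\Gamma(D)$ and $a,b\in C^\infty(M,\g)$.

Formula (\ref{bracket}) makes sense for arbitrary vector fields $X,Y$, hence on
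\[
\oa=TM\oplus(M\times\g).
\]
It extends to $\Gamma(\wedge^\bullet\oa)$ by $[X+a,f]=Xf$ and the rules
\[
[P,Q]=-(-1)^{(p-1)(q-1)}[Q,P],
\]
\[
[P,Q\wedge R]=[P,Q]\wedge R+(-1)^{(p-1)q}\,Q\wedge[P,R],
\]
where $p$ and $q$ are the degrees of $P$ and $Q$. This bracket need not
satisfy the Jacobi identity, since the brackets of $\g$ may vary from leaf to
leaf.

The theorem of Liu and Xu says that $d_*=[\Lambda,\cdot\,]+\delta$, for a
section $\Lambda$ of $\wedge^2\oa$ and a leafwise constant cobracket $\delta$.
Their proof computes the bracket of $\cala^*$ block by block, through five
preliminary statements \cite[2.2--2.6]{LX}. It uses the Poisson structure
induced on $M$, and it recovers the necessary cases of the Jacobi identity by
showing that the transverse part of the dual anchor has central coefficients.
Later, Chen and Liu \cite{CL} (see also \cite[\S5]{CL2} and \cite[\S3]{CLL})
showed that on any transitive Lie algebroid $d_*$ is the sum of a coboundary
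and a cocycle with values in the exterior square of the isotropy bundle. That
result needs a surjective anchor, so it does not cover (\ref{standard}). For
regular Lie algebroids there is a cohomological description of such
derivations modulo inner ones, by representations up to homotopy
\cite{AC,CLL}.

The aim of this note is to prove the theorem directly, with no preliminary
lemmas. We evaluate $[\Lambda,\cdot\,]$ only on functions, on sections of $D$
and on constant sections of $M\times\g$. There it is a contraction, a Lie
derivative or an adjoint action applied to $\Lambda$. The three commutation
rules between these operators match three cases of the compatibility condition,
and the theorem follows on adding them. The bracket of $\cala^*$, the Poisson
structure, the centers of the isotropy algebras and the Jacobi identity on
$\oa$ do not appear. The statements below are those of \cite{LX}, and so is
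the idea of integrating the closed form $\Omega$. Subtracting from $d_*$ a
bivector that reproduces it on functions is also the method of \cite{CLL} in
the transitive case.

\section{Regular Lie bialgebroids}

In this section $\cala$ is of the form (\ref{standard}). We write $H^1_D(M)$
for the first leafwise de Rham cohomology group, and a superscript $D$ for
leafwise constant functions. The compatibility condition of a Lie bialgebroid
is\footnote{This is the usual form of the definition \cite{KS}. In rank at
least two, it follows by the Leibniz rule from the case
$P,Q\in\Gamma(\cala)$.}
\begin{equation}\label{compat}
d_*[P,Q]=[d_*P,Q]+(-1)^{p-1}[P,d_*Q],\qquad P,Q\in\Gamma(\wedge^\bullet\cala).
\end{equation}
A bundle map $\delta:M\times\g\to M\times\wedge^2\g$ is always extended to the
derivation of degree one of the algebra $\Gamma(\wedge^\bullet\cala)$ that
vanishes on $\cm$ and on $\Gamma(D)$.

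\begin{thm}[{\cite[Theorem 2.1]{LX}}]\label{thm:regular}
Suppose that $(\cala,\cala^*)$ is a Lie bialgebroid and that $H^1_D(M)=0$.
Then there exist $\Lambda\in\Gamma(\wedge^2\oa)$, with
$[\Lambda,\Gamma(\cala)]\subseteq\Gamma(\wedge^2\cala)$, and a leafwise
constant bundle map $\delta:M\times\g\to M\times\wedge^2\g$ such that
\begin{equation}\label{main}
d_*=[\Lambda,\cdot\,]+\delta .
\end{equation}
The pairs with these properties are exactly the gauge transforms
$(\Lambda+r_0,\ \delta-[r_0,\cdot\,])$, where
$r_0\in C^\infty(M,\wedge^2\g)^D$.
\end{thm}

We first fix notation. Let $f,h$ denote functions, $X,Y$ sections of $D$, and
$A,B$ elements of $\g$ viewed as constant sections. Together they generate the
algebra $\Gamma(\wedge^\bullet\cala)$. A section $P$ of $\wedge^\bullet\oa$ is
a multivector field on $M$ with coefficients in $\wedge^\bullet\g$. We write
$P_\g$ for its component in $C^\infty(M,\wedge^\bullet\g)$, so that $P=P_\g$
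if and only if $i_{df}P=0$ for all $f$. By the definition of the bracket,
\[
[f,\cdot\,]=-i_{df},\qquad [X,\cdot\,]=L_X,\qquad [A,\cdot\,]=\ad_A ,
\]
where $L_X$ is the ordinary Lie derivative and $\ad_A$ acts pointwise on the
coefficients. For $P$ of degree two, the brackets $[P,f]$, $[P,X]$, $[P,A]$
are thus $-i_{df}P$, $-L_XP$, $-\ad_AP$. These operators satisfy
\begin{equation}\label{rules}
\begin{aligned}
i_{df}\,L_X&=L_X\,i_{df}-i_{d(Xf)},\\
i_{df}\,\ad_A&=\ad_A\,i_{df},\\
L_X\,\ad_A&=\ad_A\,L_X .
\end{aligned}
\end{equation}
The first rule is Cartan's formula. The second holds because the two operators
act pointwise on different tensor factors, and the third because the matrix of
$\ad_A$ is constant on leaves.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
\emph{Choice of $\Lambda$.} Put $\Omega(X)=-(d_*X)_\g$. Since
$d_*(fX)=f\,d_*X+d_*f\wedge X$ and $(d_*f\wedge X)_\g=0$, this is a leafwise
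one-form with values in $\wedge^2\g$. It is closed, by the $\g$-component of
$d_*[X,Y]=L_Xd_*Y-L_Yd_*X$. Hence $\Omega(X)=X\tau$ for some
$\tau\in C^\infty(M,\wedge^2\g)$.

Next, $d_*f$ is the image of $df$ under a bundle map $T^*M\to\cala$, and
(\ref{compat}) for the pair $(f,h)$ reads $i_{dh}d_*f+i_{df}d_*h=0$. Because
of this skew-symmetry, the conditions
\begin{equation}\label{Lambda}
i_{df}\Lambda=-d_*f,\qquad \Lambda_\g=\tau
\end{equation}
define a section $\Lambda$ of $\wedge^2\oa$.

\emph{The remainder.} Consider the derivation
$\delta=d_*-[\Lambda,\cdot\,]$ from $\Gamma(\wedge^\bullet\cala)$ to
$\Gamma(\wedge^\bullet\oa)$. On generators,
\[
\delta f=d_*f+i_{df}\Lambda=0,\qquad
\delta X=d_*X+L_X\Lambda,\qquad
\delta A=d_*A+\ad_A\Lambda .
\]
Write (\ref{compat}) for the pairs $(X,f)$, $(A,f)$ and $(X,A)$, as in the left
column below. Adding the three rules (\ref{rules}), applied to $\Lambda$, gives
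the right column:
\begin{align*}
i_{df}\,d_*X&=L_X\,d_*f-d_*(Xf), & i_{df}\,\delta X&=L_X\,\delta f-\delta(Xf),\\
i_{df}\,d_*A&=\ad_A\,d_*f,       & i_{df}\,\delta A&=\ad_A\,\delta f,\\
L_X\,d_*A&=\ad_A\,d_*X,          & L_X\,\delta A&=\ad_A\,\delta X .
\end{align*}
Since $\delta$ vanishes on functions, the first line gives
$\delta X=(\delta X)_\g=-\Omega(X)+X\tau=0$. The second line shows that
$\delta A$ takes values in $\wedge^2\g$, and the third that it is constant on
leaves. This proves (\ref{main}). In particular
$[\Lambda,\cdot\,]=d_*-\delta$ maps $\Gamma(\cala)$ into
$\Gamma(\wedge^2\cala)$.

\emph{Uniqueness.} For $r_0\in\Gamma(\wedge^2\oa)$, the derivation
$\delta-[r_0,\cdot\,]$ vanishes on all $f$ and $X$ if and only if
$i_{df}r_0=0$ and $L_Xr_0=0$, that is, $r_0\in C^\infty(M,\wedge^2\g)^D$. In
that case it sends $A$ to $\delta A+\ad_Ar_0$, which again lies in
$C^\infty(M,\wedge^2\g)^D$.
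\end{proof}

\begin{rmk}
The hypothesis $H^1_D(M)=0$ was used only to find $\tau$. Conversely,
(\ref{main}) implies $\Omega(X)=X\Lambda_\g$. So for arbitrary $M$ the
conclusion of the theorem holds if and only if the class of $\Omega$ in
$H^1_D(M)\otimes\wedge^2\g$ vanishes.
\end{rmk}

The one remaining pair of generators, $(A,B)$, governs the cocycle property of
$\delta$. Let $\rho_*$ be the anchor of $\cala^*$, and let $\{A_k\}$ be a basis
of $\g$.

\begin{cor}[{\cite[Theorem 2.7]{LX}}]
In the situation of Theorem \ref{thm:regular}:
\begin{enumerate}
\item $\Lambda\in\Gamma(\wedge^2\cala)$ if and only if
$\rho_*(\cala^*)\subseteq D$;
\item $\delta$ is a Lie algebra $1$-cocycle at every point $x$ where the
structure constants of $\g$ have zero derivative along $\rho_*(\cala^*_x)$.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{Lambda}), $i_\alpha\Lambda$ is the element $-\alpha\circ\rho_*$ of
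$\cala$ for every $\alpha\in T^*M$. Letting $\alpha$ run over the annihilator
of $D$ gives (1). For (2), write $[A,B]=\sum c^kA_k$, and substitute
$d_*C=\delta C-\ad_C\Lambda$, for $C\in\g$, into (\ref{compat}) for $(A,B)$.
The terms in $\Lambda$ cancel because $[\ad_A,\ad_B]=\sum c^k\ad_{A_k}$. What
is left is
\[
\ad_A\delta B-\ad_B\delta A-\delta[A,B]=\sum d_*c^k\wedge A_k ,
\]
and $d_*c^k$ vanishes at $x$ by assumption.
\end{proof}

\section{Transitive Lie bialgebroids}

We now take $D=TM$, with $M$ connected and $H^1(M)=0$. Then $\oa=\cala$ is a
Lie algebroid, $\g$ is a fixed Lie algebra, and leafwise constant means
constant. For $\Lambda\in\Gamma(\wedge^2\cala)$ and a linear map
$\delta:\g\to\wedge^2\g$, set
\[
T=\delta\Lambda+\half[\Lambda,\Lambda]\in\Gamma(\wedge^3\cala).
\]
Recall that Lie algebroid structures on $\cala^*$ are the same as derivations
of degree one and square zero of the algebra $\Gamma(\wedge^\bullet\cala)$
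\cite{Vaintrob}.

\begin{thm}[{\cite[Theorem 3.1]{LX}}]\label{thm:pairs}
Formula (\ref{main}) puts the Lie bialgebroids $(\cala,\cala^*)$ in bijection
with the gauge classes of pairs $(\Lambda,\delta)$ such that $\delta$ is a Lie
algebra $1$-cocycle and
\begin{equation}\label{MC}
[T,e]+\delta^2e=0\qquad\mbox{for all } e\in\Gamma(\cala).
\end{equation}
Moreover, for a cocycle $\delta$, Equation (\ref{MC}) is equivalent to
\begin{equation}\label{MC2}
T\in\wedge^3\g\mbox{ is constant},\qquad \delta^2+[T,\cdot\,]=0\ \mbox{ on }\g .
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{thm:regular}, each Lie bialgebroid comes from exactly one gauge
class. So we take any pair, define $d_*$ by (\ref{main}), and ask when
(\ref{compat}) and $d_*^2=0$ hold.

By the Jacobi identity, $[\Lambda,\cdot\,]$ satisfies (\ref{compat}). Thus
$d_*$ does if and only if $\delta$ does. The difference of the two sides of
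(\ref{compat}) is a derivation in each argument, so it suffices to test
$\delta$ on generators. If one of them is $f$ or $X$, every term is zero. On
$(A,B)$ we obtain the cocycle condition. Assuming it, we have
\begin{equation}\label{square}
d_*^2=[T,\cdot\,]+\delta^2 .
\end{equation}
Hence $d_*^2=0$ implies (\ref{MC}).

Suppose that (\ref{MC}) holds. Then $L_XT=0$ for every vector field $X$. Let
$T^k$ be the component of $T$ in $\wedge^kTM\otimes\wedge^{3-k}\g$. If $X$ is,
near a point $x$, the Euler field of a chart centered at $x$, then
$(L_XT)(x)=-\sum_k kT^k(x)$. Therefore $T=T^0$, and $T$ is constant. Taking
$e=A$ completes (\ref{MC2}). Finally, (\ref{MC2}) makes the derivation
(\ref{square}) vanish on all $f$, $X$ and $A$, so that $d_*^2=0$.
\end{proof}

To make (\ref{MC2}) explicit, write $\Lambda$ uniquely as
\begin{equation}\label{split}
\Lambda=\tau-K-\pi,\qquad K=\sum X_i\wedge A_i ,
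\end{equation}
with $\tau\in C^\infty(M,\wedge^2\g)$, vector fields $X_i$ and a bivector field
$\pi$. Put $\theta=\sum X_i\otimes A_i$, and for a one-form $\alpha$ put
$\theta^\#\alpha=\sum\alpha(X_i)A_i$ and $\pi^\#\alpha=i_\alpha\pi$. The signs
in (\ref{split}) are chosen so that
\[
d_*f=\pi^\#df+\theta^\#df .
\]
We identify $X\otimes b$ with $X\wedge b$ for $b\in\wedge^2\g$, and use the
notation of \cite{LX}:
\begin{align*}
\delta\theta&=\sum X_i\otimes\delta A_i, &
[\theta,\theta]&=\sum [X_i,X_j]\otimes(A_i\wedge A_j),\\
[\tau,\theta]&=\sum X_i\otimes[\tau,A_i], &
\alt(\theta^\#d\tau)&=\sum (X_i\tau)\wedge A_i .
\end{align*}
Gauge transformations act on quadruples $(\pi,\theta,\tau,\delta)$ by
$\tau\mapsto\tau+r_0$ and $\delta\mapsto\delta-[r_0,\cdot\,]$, with
$r_0\in\wedge^2\g$.

\begin{thm}[{\cite[Theorem 3.2]{LX}}]\label{thm:quad}
Formulas (\ref{main}) and (\ref{split}) put the Lie bialgebroids
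$(\cala,\cala^*)$ in bijection with the gauge classes of quadruples
$(\pi,\theta,\tau,\delta)$ such that:
\begin{enumerate}
\item $\delta:\g\to\wedge^2\g$ is a $1$-cocycle;
\item $\pi$ is Poisson;
\item $\theta^\#$ is a morphism from the cotangent Lie algebroid of $\pi$ to
$\g$;
\item $\delta\theta+\half[\theta,\theta]+[\tau,\theta]+\pi^\#(d\tau)=0$;
\item the function $\Phi=\delta\tau+\half[\tau,\tau]+\alt(\theta^\#d\tau)$ from
$M$ to $\wedge^3\g$ is constant;
\item $\delta^2+[\Phi,\cdot\,]=0$ on $\g$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorem \ref{thm:pairs}, we must show that (\ref{MC2}) is
equivalent to (2)--(6).

Let $\{f,h\}=\pi(df,dh)=[d_*f,h]$. Applying $d_*$ and using (\ref{compat}) and
(\ref{square}), we find
\[
d_*\{f,h\}-[d_*f,d_*h]=[d_*^2f,h]=i_{df}i_{dh}T .
\]
The right side vanishes for all $f,h$ if and only if $T^3=T^2=0$. The
$TM$-component of the left side is $\pi^\#d\{f,h\}-[\pi^\#df,\pi^\#dh]$, whose
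vanishing is (2). The $\g$-component is the value at $\alpha=df$, $\beta=dh$ of
\[
\theta^\#[\alpha,\beta]_\pi-L_{\pi^\#\alpha}(\theta^\#\beta)
+L_{\pi^\#\beta}(\theta^\#\alpha)-[\theta^\#\alpha,\theta^\#\beta],
\]
where $[\cdot,\cdot]_\pi$ is the cotangent bracket. This expression is
$\cm$-bilinear, and its vanishing is the definition of (3). Thus $T^3=T^2=0$
is equivalent to (2) and (3).

It remains to find $T^1$ and $T^0$. The terms $[\pi,\pi]$ and
$[\pi,K]=\sum[\pi,X_i]\wedge A_i$ do not contribute to them. For the others,
the Leibniz rule gives
\begin{align*}
\delta\Lambda&=\delta\tau+\sum X_i\wedge\delta A_i=\delta\tau+\delta\theta,\\
[K,K]&=[\theta,\theta]+\sum X_i\wedge X_j\wedge[A_i,A_j],\\
[\tau,K]&=\sum\bigl([\tau,X_i]\wedge A_i-X_i\wedge[\tau,A_i]\bigr)
        =-\alt(\theta^\#d\tau)-[\tau,\theta],\\
[\pi,\tau]&=-\pi^\#(d\tau).
\end{align*}
Hence $T^1$ is the left side of (4), and $T^0=\Phi$. So (2)--(5) say that $T$
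is a constant element of $\wedge^3\g$, and (6) is then the second half of
(\ref{MC2}).
\end{proof}

\begin{rmk}
In \cite{LX} the bivector is written $\pi+K+\tau$. With our choice
(\ref{split}), the six conditions are exactly the printed ones, except that
$[\tau,\theta]$ has the opposite sign in (4). The printed sign is a slip,
since it is not gauge invariant. For instance, let $M=\mathbb R$, let $\g$
have a basis $A,B$ with $[A,B]=B$, and let $\theta=\partial_x\otimes A$. The
quadruple $(0,\theta,0,0)$ satisfies both versions. Its gauge transform by
$r_0=A\wedge B$ has $\delta\theta=-[\tau,\theta]\neq0$, and satisfies only
(4). The last example of \cite{LX} evaluates this term as
$\sum X_i\otimes[A_i,\tau]$, in agreement with (4).
\end{rmk}

\section{Applications}

We close by checking that Theorem \ref{thm:quad}, with the corrected sign,
yields the two special cases studied in \cite{LX}.

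\begin{ex}
Let $\tau=0$. Conditions (1) and (6) make $(\g,\g^*)$ a Lie bialgebra, with
$\langle[\xi,\eta],A\rangle=-(\delta A)(\xi,\eta)$. Put
$X_\xi=\sum\langle\xi,A_i\rangle X_i$ for $\xi\in\g^*$. Condition (4) becomes
$[X_\xi,X_\eta]=X_{[\xi,\eta]}$, so $\g^*$ acts on $M$. By the formulas for
$[\pi,K]$ and $[K,K]$, the equation $T^2=0$ reads
\[
L_{X_\xi}\pi=\half\sum\langle\xi,[A_i,A_j]\rangle\,X_i\wedge X_j ,
\]
which says that the action is Poisson. These are the data of Lu's matched
pairs \cite{Lu}.
\end{ex}

\begin{ex}
Let $\delta=0$, and let $M=\mathfrak h^*$ for a subalgebra
$\mathfrak h\subseteq\g$. Write $l_a$ for the linear function given by
$a\in\mathfrak h$, and define $\pi$ and $\theta$ by $\{l_a,l_b\}=l_{[a,b]}$ and
$\theta^\#dl_a=a$. Then (1)--(3) hold and $[\theta,\theta]=0$. Condition (4)
becomes $\ad_a\tau+\{l_a,\tau\}=0$, the $\mathfrak h$-equivariance of $\tau$.
Conditions (5) and (6) say that $\alt(\theta^\#d\tau)+\half[\tau,\tau]$ is a
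constant invariant element of $\wedge^3\g$. Thus $\tau$ is a classical
dynamical $r$-matrix \cite{Felder}, as in \cite{BKS}.
\end{ex}

\end{document}
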